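\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate, float}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\calW}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\title{Sums and products of two quadratic matrices:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fix two polynomials $p$ and $q$ of degree $2$ over a field $\F$. De Seguins Pazzis has determined the matrices $A+B$ with $p(A)=q(B)=0$ and, when $p(0)q(0)\neq 0$, the matrices $AB$ with $p(A)=q(B)=0$.

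We give a short, self-contained proof of his whole classification. One argument covers both sums and products, and it makes no distinction based on characteristic or separability. When $p$ or $q$ splits, the answer reduces to a single condition on each invariant factor.
\end{abstract}

\vskip 2mm
\noindent
\emph{AMS Classification:} 15A24; 15A21.

\vskip 2mm
\noindent
\emph{Keywords:} quadratic matrices, invariant factors, commutator, free Hamilton algebra, quaternion algebras.

\tableofcontents

\section{Introduction}

\subsection{Notation}

Throughout, $\F$ is any field and $\overline{\F}$ is an algebraic closure of $\F$. We fix two polynomials of $\F[t]$, together with their factorizations over $\overline{\F}$:
$$p=t^2-\lambda t+\alpha=(t-x_1)(t-x_2), \qquad q=t^2-\mu t+\beta=(t-y_1)(t-y_2).$$
In a principal ideal domain, $s\sim s'$ means that $s$ and $s'$ differ by a unit factor, and $v_\pi$ is the valuation at a prime $\pi$. Modules are left modules, and dimensions are over $\F$ unless another field is named.

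\subsection{The problem for sums}

A \textbf{$(p,q)$-difference} is a matrix $A-B$ with $p(A)=q(B)=0$. Replacing $q$ with $q(-t)$ turns sums into differences, so the problem for sums is the following.
\begin{center}
Which similarity classes consist of $(p,q)$-differences?
\end{center}
Over $\C$, the question was studied by Hartwig and Putcha \cite{HP}, Wang and Wu \cite{WangWu} and Wang \cite{Wang}. For split $p$ and $q$ over any field, the answer is spread over a paper of Botha \cite{Botha} and two papers of de Seguins Pazzis \cite{dSPidem,dSPtriang}. The latter author settled all the other cases in \cite{dSP}.

\subsection{The problem for products}

Suppose that $\alpha\beta\neq 0$. A \textbf{$(p,q)$-quotient} is a matrix $AB^{-1}$ with $p(A)=q(B)=0$. Replacing $q$ with its reciprocal polynomial turns products into quotients, so the second problem is the following.
\begin{center}
Which similarity classes consist of $(p,q)$-quotients?
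\end{center}
Products of two involutions were characterized by Wonenburger \cite{Wonenburger} and Djokovi\'c \cite{Djokovic}, and further cases over $\C$ by Wang \cite{Wang}. The general answer is again in \cite{dSP}, where a fuller history can be found. As in that paper, products with $\alpha\beta=0$ are not considered.

\subsection{A common language for the two problems}

Each symbol in Table \ref{setting} has one meaning for each problem. Everything below can be read with either column.

\begin{table}[H]
\begin{center}
\caption{The two settings.}\label{setting}
\begin{tabular}{|c|c|c|}
\hline
 & Differences & Quotients ($\alpha\beta\neq 0$) \\
\hline\hline
$x\circ y$ & $x-y$ & $xy^{-1}$ \\
$S$ & $\F[t]$ & $\F[t,t^{-1}]$ \\
$\delta$ & $\lambda-\mu$ & $\alpha\beta^{-1}$ \\
$t^\star$ & $\delta-t$ & $\delta t^{-1}$ \\
$w$ & $t^2-\delta t+\alpha+\beta$ & $\beta t+\alpha t^{-1}$ \\
\hline
\end{tabular}
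\end{center}
\end{table}

The ring $S$ is a principal ideal domain. The substitution $t\mapsto t^\star$ is an involutive automorphism $s\mapsto s^\star$ of $S$, and it fixes every element of the polynomial ring
$$R:=\F[w]\subset S.$$
Both $t+t^\star$ and $tt^\star$ belong to $R$. Hence $S=R+Rt$, and $ss^\star\in R$ for all $s\in S$.

Put $z_1:=x_1y_2+x_2y_1$ and $z_2:=x_1y_1+x_2y_2$, and define
$$\Phi:=\prod_{1\leq i,k\leq 2}(t-x_i\circ y_k)\in\F[t], \qquad \Theta:=(w-z_1)(w-z_2)\in R.$$
The product $(t-x_1\circ y_1)(t-x_2\circ y_2)$ equals $w-z_1$ in the first setting and $\beta^{-1}t\,(w-z_1)$ in the second. Exchanging $y_1$ and $y_2$ gives the corresponding identity for $z_2$. Therefore $\Phi\sim\Theta$ in $S$, and in particular $\Phi^\star\sim\Phi$.

A finite-dimensional $S$-module is a vector space with an endomorphism, which is invertible in the second setting. We call the module \textbf{admissible} if this endomorphism is $A\circ B$ for some endomorphisms $A,B$ with $p(A)=q(B)=0$. For nonzero $s\in S$ we write
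$$C(s):=S/sS.$$
In matrix terms this is the companion matrix of the monic polynomial associated with $s$, taken with nonzero constant term in the second setting.

\subsection{Method and plan of the article}

We reprove the classification of \cite{dSP} in full (Theorem \ref{main}). According to \cite{FHA}, that classification has since appeared in a series of three articles; our comparisons are with the arXiv text \cite{dSP}. There, differences and quotients are treated separately, and the split case for differences is imported from \cite{Botha,dSPidem,dSPtriang}. The exceptional part of the spectrum then requires a long case analysis, based on extensions of scalars, Galois theory and block matrix computations.

Here we view the algebra $\calW$ generated by a universal pair $(a,b)$ as a free $S$-module of rank $2$, and we let the commutator of $a\circ b$ and $b$ do most of the work. Three short arguments then suffice. They rely only on the theory of modules over a principal ideal domain and on Wedderburn's structure theorem for simple algebras.

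Several ingredients come from earlier work.
\begin{itemize}
\item The central element $w$, the norm form, the splitting into regular and exceptional parts, and the use of quaternion algebras for the regular part are all in \cite{dSP}. Section \ref{regular} is a streamlined version of the argument given there.
\item The algebra $\calW$ is the \emph{free Hamilton algebra} of \cite{FHA}, where its centre, its quaternion specializations and its maximal ideals are studied. We claim no novelty for the structural facts in Section \ref{algebra} and Lemma \ref{generator}, which we prove for completeness.
\item Proposition \ref{splitnec} is a variant of the argument by which Flanders \cite{Flanders} and Wang \cite{Wang} compare the Jordan structures of two linked operators. An auxiliary operator that reflects the spectrum is also a familiar tool for pairs of projections \cite{ASS}.
\end{itemize}
The contribution of this article is the treatment of the exceptional part in Sections \ref{split} and \ref{irreducible}, together with the uniform statements that come out of it.

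Section \ref{algebra} describes $\calW$. Section \ref{classification} states and proves the classification. The appendix, which plays no part in the proof, recovers the tables of \cite{dSP}.

\subsection{Two facts on $S$-modules}

The \textbf{$g$-layers} of a module $V$ are the quotients $g^{i-1}V/g^iV$ for $i\geq 1$.

\begin{lemma}[Layer Lemma]\label{layer}
Let $g\in S$ be nonzero. A finite-dimensional $S$-module $V$ that is killed by a power of $g$ is determined up to isomorphism by the sequence of its $g$-layers.
\end{lemma}

\begin{proof}
Passing to primary components, we may assume that $g=\pi^e$ with $\pi$ prime. The $\pi$-layers of $V$ are then the first $e$ $\pi$-layers of its successive $g$-layers. The dimension of $\pi^{i-1}V/\pi^iV$ over $S/\pi S$ is the number of summands $C(\pi^n)$ of $V$ with $n\geq i$, and these numbers determine $V$.
\end{proof}

We write the invariant factors of $V$ as $s_1,s_2,\dots$, where $s_{i+1}\mid s_i$ and $s_i=1$ for large $i$. Thus $V\simeq\bigoplus_i C(s_i)$.

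\begin{lemma}\label{count}
For $s\in S$, the module $sV$ can be generated by fewer than $i$ elements if and only if $s_i\mid s$.
\end{lemma}

\begin{proof}
We have $sV\simeq\bigoplus_l C\bigl(s_l/\gcd(s,s_l)\bigr)$, and these quotients still form a divisibility chain. So the least number of generators of $sV$ is the number of indices $l$ such that $s_l\nmid s$.
\end{proof}

\section{The algebra of a universal pair}\label{algebra}

\subsection{Definition and norm}

Let $\calW$ be the $\F$-algebra with generators $a,b$ and relations $p(a)=q(b)=0$. Put
$$\omega:=\mu a+\lambda b-ab-ba.$$

\begin{prop}\label{free}
The element $\omega$ is central, so that $w\mapsto\omega$ makes $\calW$ an $R$-algebra. It is free over $R$ with basis $(1,a,b,ab)$, and it embeds in $\Mat_2\bigl(\overline{\F}(w)\bigr)$ by
$$a\mapsto\begin{bmatrix} x_1 & 1\\ 0 & x_2\end{bmatrix}, \qquad
b\mapsto\begin{bmatrix} y_1 & 0\\ z_1-w & y_2\end{bmatrix}.$$
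\end{prop}

\begin{proof}
We have $a\omega-\omega a=\lambda(ab-ba)-(a^2b-ba^2)=0$, and likewise for $b$. The relations $p(a)=q(b)=0$ and $ba=\mu a+\lambda b-ab-\omega$ show that $1,a,b,ab$ span $\calW$ over $R$.

The two matrices are killed by $p$ and $q$ respectively, so they define a representation of $\calW$. It sends $\omega$ to $wI_2$. Computing with these matrices, we find that $a-x_2$, $b-y_2$ and $(a-x_2)(b-y_2)$ are
$$\begin{bmatrix} x_1-x_2 & 1\\ 0 & 0\end{bmatrix},\qquad
\begin{bmatrix} y_1-y_2 & 0\\ z_1-w & 0\end{bmatrix},\qquad
\begin{bmatrix} z_2-w & 0\\ 0 & 0\end{bmatrix}.$$
Together with $I_2$, they are linearly independent over $\overline{\F}(w)$. Hence so are the images of $1,a,b,ab$, which gives both freeness and injectivity.
\end{proof}

From now on we identify $\omega$ with $w$ and regard the elements of $\calW$ as $2\times 2$ matrices. The traces of $1,a,b,ab$ are $2,\lambda,\mu,\lambda\mu-w$. Hence the adjugate $h^\star:=\tr(h)-h$ defines an $R$-linear involution of $\calW$. The \textbf{norm} $N(h):=\det h=hh^\star=h^\star h$ has polar form $\tr(gh^\star)$, which gives
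\begin{equation}\label{norm}
\begin{split}
N(c_0+c_1a+c_2b+c_3ab)={}&c_0^2+\alpha c_1^2+\beta c_2^2+\alpha\beta c_3^2+\lambda c_0c_1+\mu c_0c_2\\
&+(\lambda\mu-w)c_0c_3+wc_1c_2+\alpha\mu c_1c_3+\lambda\beta c_2c_3.
\end{split}
\end{equation}
For a prime $r$ of $R$, let $N_r$ be the reduction of $N$ modulo $r$. It is a quadratic form in four variables over the field $R/rR$. If $p$ or $q$ splits over $\F$, then $N_r$ is isotropic, since $N(a-x)=p(x)$ and $N(b-y)=q(y)$ for $x,y\in\F$.

\subsection{The subring $S$ and the commutator}

\begin{prop}\label{ranktwo}
The map $t\mapsto a\circ b$ embeds the $R$-algebra $S$ in $\calW$, compatibly with $\star$. With this identification, $(1,t)$ is a basis of $S$ over $R$, and both $(1,a)$ and $(1,b)$ are bases of the left $S$-module $\calW$.
\end{prop}

\begin{proof}
Put $u:=a\circ b$. For differences, expanding gives
$$u^2-\delta u+\alpha+\beta=\omega, \qquad \tr u=\delta, \qquad ub=ab-\mu b+\beta.$$
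For quotients, $a^{-1}=\alpha^{-1}(\lambda-a)$ and $b^{-1}=\beta^{-1}(\mu-b)$ give
$$\beta u+\alpha u^{-1}=\omega, \qquad \det u=\delta, \qquad u=\beta^{-1}(\mu a-ab), \qquad ub=a.$$
In both settings, then, $t\mapsto u$ is $R$-linear and sends $t^\star$ to $u^\star$, and $(1,u,b,ub)$ is a basis of $\calW$ over $R$. Since $S=R+Rt$, the map is injective, $S=R\oplus Rt$, and $(1,b)$ is a basis of $\calW$ over $S$. So is $(1,a)$, because $a$ equals $t+b$ or $tb$.
\end{proof}

Both problems now have the same form: \emph{a finite-dimensional $S$-module is admissible if and only if its structure extends to that of a $\calW$-module.}

\begin{lemma}[Commutator Lemma]\label{commutator}
The element $j:=tb-bt$ has the following properties.
\begin{enumerate}[(a)]
\item $js=s^\star j$ for all $s\in S$.
\item $j\calW=\calW j$, and the algebra $\calW/j\calW$ is commutative.
\item $j^2$ is a nonzero scalar multiple of $\Theta$.
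\end{enumerate}
\end{lemma}

\begin{proof}
Since $t^2-\tr(t)\,t$ is central, $tj+jt=t^2b-bt^2=\tr(t)\,j$. Thus $jt=t^\star j$, which gives (a). In the same way $jb=b^\star j$. As $\calW=S+Sb$, statement (b) follows.

The matrix
$$c:=ab-ba=\begin{bmatrix} z_1-w & y_2-y_1\\ (x_2-x_1)(z_1-w) & w-z_1\end{bmatrix}$$
has determinant $-(z_1-w)(z_2-w)=-\Theta$. Now $j$ equals $c$ for differences and $cb^{-1}$ for quotients. It has trace zero, so $j^2=-\det j$ equals $\Theta$ or $\beta^{-1}\Theta$.
\end{proof}

\section{Differences and quotients}\label{classification}

\subsection{Regular and exceptional parts}

A finite-dimensional $S$-module $V$ is the direct sum of the submodules $V_r:=\bigcup_n\Ker r^n$, where $r$ runs over the primes of $R$. Its \textbf{regular part} is the sum of the $V_r$ with $r\nmid\Theta$. Its \textbf{exceptional part} is the sum of the others, that is, the largest submodule killed by a power of $\Phi$.

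If $V$ is a $\calW$-module, each $V_r$ is a $\calW$-submodule, because $R$ is central. Hence $V$ is admissible if and only if every $V_r$ is admissible.

\subsection{The classification}

In the table below:
\begin{itemize}
\item $r$ is a prime of $R$ that does not divide $\Theta$;
\item $\pi\in\F[t]$ is a monic irreducible factor of $\Phi$, and $e:=v_\pi(\Phi)$;
\item $\K$ is the splitting field of $pq$ over $\F$;
\item $m$ and $n$ are non-negative integers.
\end{itemize}

\begin{table}[H]
\begin{center}
\caption{The blocks.}\label{blocks}
\begin{tabular}{|c|c|c|c|}
\hline
Type & Polynomials $p,q$ & Block & Condition \\
\hline\hline
1 & any & $C(r^n)$ & $N_r$ isotropic \\
2 & any & $C(r^n)\oplus C(r^n)$ & $N_r$ anisotropic \\
\hline
3 & at least one splits & $C(\pi^n)$ & $\pi^\star\sim\pi$ \\
4 & at least one splits & $C(\pi^m)\oplus C\bigl((\pi^\star)^n\bigr)$ & $\pi^\star\not\sim\pi$, $|m-n|\leq e$ \\
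\hline
5 & both irreducible & $C(\pi^n)\oplus C(\pi^n)$ & none \\
6 & both irreducible & $C(\pi^{n+1})\oplus C(\pi^n)$ & $\deg\pi=[\K:\F]$ \\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{theo}[de Seguins Pazzis \cite{dSP}]\label{main}
A finite-dimensional $S$-module is admissible if and only if it is isomorphic to a direct sum of blocks from Table \ref{blocks}.
\end{theo}

When $p$ or $q$ splits, the proof also gives the following criterion.

\begin{cor}\label{criterion}
Suppose that $p$ or $q$ splits over $\F$. A finite-dimensional $S$-module is admissible if and only if each of its invariant factors has the form $fd$, where $f\in R$ and $d$ is a divisor of $\Phi$ in $S$.
\end{cor}

Section \ref{regular} treats the regular part (types 1 and 2). Sections \ref{split} and \ref{irreducible} treat the exceptional part (types 3 and 4, then types 5 and 6).

\subsection{Two examples}

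For differences with $p=q=t^2$, we have $w=t^2$ and $\Phi=t^4$. Corollary \ref{criterion} says that every invariant factor must be an even or an odd polynomial. This is Botha's theorem on sums of two square-zero matrices \cite{Botha}.

For differences over $\R$ with $p=q=t^2+1$, we have $w=t^2+2$, $\Phi=t^2(t^2+4)$ and $\K=\C$. Type 5 occurs for $\pi=t$ and $\pi=t^2+4$, and type 6 for the latter only. By \eqref{norm}, $N_r$ is anisotropic exactly when $r\sim w-z$ with $-2<z<2$. These primes give type 2, and the other primes $r\nmid\Theta$ give type 1.

\subsection{The regular part}\label{regular}

Fix a prime $r$ of $R$ that does not divide $\Theta$. Put $\L:=R/rR$, and let $Q:=\calW/r\calW$, an $\L$-algebra of dimension $4$. Put $\nu:=1$ if $N_r$ is isotropic and $\nu:=2$ otherwise.

\begin{lemma}\label{simple}
The algebra $Q$ is simple, and its simple module $E$ is isomorphic to $C(r)^\nu$ over $S$.
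\end{lemma}

\begin{proof}
By Lemma \ref{commutator}(c), the commutator $j$ is invertible in $Q$. So a simple quotient of $Q$ is noncommutative, and therefore has dimension at least $4$ over $\L$. Hence $Q$ is simple. By Wedderburn's theorem, it is a skew field or is isomorphic to $\Mat_2(\L)$. The identity $hh^\star=N_r(h)$ shows that $Q$ is a skew field exactly when $N_r$ is anisotropic.

If $Q$ is a skew field, then $E=Q\simeq C(r)^2$ by Proposition \ref{ranktwo}. Otherwise $E=\L^2$. The subalgebra $S/rS=\L\oplus\L t$ of $Q$ has dimension $2$ over $\L$, so $t$ acts on $E$ as a non-scalar $2\times 2$ matrix. Such a matrix is cyclic, whence $E\simeq S/rS$.
\end{proof}

\begin{prop}\label{regularprop}
A finite-dimensional $S$-module that is killed by a power of $r$ is admissible if and only if it is a direct sum of modules $C(r^n)^\nu$.
\end{prop}

\begin{proof}
Let $V$ be a finite-dimensional $\calW$-module killed by a power of $r$. Its $i$-th $r$-layer is a $Q$-module, hence isomorphic to $E^{m_i}$ for some $m_i\geq 0$. Multiplication by $r$ maps each layer onto the next, so $m_i\geq m_{i+1}$. By Lemma \ref{simple}, the $S$-module
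$$\bigoplus_{n\geq 1}\bigl(C(r^n)^\nu\bigr)^{m_n-m_{n+1}}$$
has the same $r$-layers as $V$. By the Layer Lemma, it is isomorphic to $V$.

Conversely, fix $n\geq 1$. Write $E\simeq Q\overline{\varepsilon}$ with $\overline{\varepsilon}$ idempotent, and lift $\overline{\varepsilon}$ to an idempotent $\varepsilon$ of $\calW/r^n\calW$. (To do so, evaluate at any lift of $\overline{\varepsilon}$ a polynomial congruent to $0$ modulo $X^n$ and to $1$ modulo $(X-1)^n$.) The $\calW$-module $V:=(\calW/r^n\calW)\,\varepsilon$ is a direct summand of $\calW/r^n\calW$, which is free over $R/r^nR$. Hence its first $n$ $r$-layers are all isomorphic to $V/rV\simeq E$, and the others vanish. By the Layer Lemma, $V\simeq C(r^n)^\nu$ over $S$.
\end{proof}

\subsection{The exceptional part (I): When $p$ or $q$ splits}\label{split}

The necessary condition holds with no assumption on $p$ and $q$.

\begin{prop}\label{splitnec}
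The invariant factors of an admissible module satisfy $s_i\mid s_i^\star\Phi$.
\end{prop}

\begin{proof}
Let $V$ be a finite-dimensional $\calW$-module. By the Commutator Lemma,
$$s_i^\star\Phi V=s_i^\star j^2V=js_ijV\subset j(s_iV).$$
By Lemma \ref{count}, the $S$-module $s_iV$ is generated by fewer than $i$ elements. Since $js=s^\star j$, their images under $j$ generate $j(s_iV)$. As $S$ is a principal ideal domain, the submodule $s_i^\star\Phi V$ is also generated by fewer than $i$ elements. Lemma \ref{count} now gives the result.
\end{proof}

\begin{prop}\label{splitsuf}
Suppose that $p$ or $q$ splits over $\F$. Then $C(fd)$ is admissible for every nonzero $f\in R$ and every divisor $d$ of $\Phi$ in $S$.
\end{prop}

\begin{proof}
Suppose that $q$ has a root $y\in\F$; if $p$ splits instead, argue with $a$ in place of $b$. Since $b(b-y)=(\mu-y)(b-y)$, we have $\calW(b-y)=S(b-y)$. Hence the $\calW$-module
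$$M:=\calW/\calW(b-y)$$
is free of rank $1$ over $S$. It is generated by the class $\xi$ of $1$, and $b\xi=y\xi$.

Write $j\xi=P\xi$ with $P\in S$. Then $jM=PM$, and this is a $\calW$-submodule because $j\calW=\calW j$. Moreover $j^2\xi=P^\star P\xi$, so that
$$PP^\star\sim\Phi.$$
On $M/jM$, the action of $b$ commutes with that of $S$, so it is multiplication by the scalar $y$. Therefore every $S$-submodule of $M$ that contains $PM$ is a $\calW$-submodule.

Now write $d=d_1d_2^\star$, where $d_1$ and $d_2$ divide $P$. We have just seen that $d_1M$ and $d_2M$ are $\calW$-submodules. The element $g:=fd_2d_2^\star$ lies in $R$ and is central, so $gd_1M$ is a $\calW$-submodule of $d_2M$. Finally,
$$d_2M/gd_1M\simeq C(fd_1d_2^\star)=C(fd). \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{criterion} when $p$ or $q$ splits]
A block of type 3 is isomorphic to $C\bigl((\pi\pi^\star)^l\bigr)$ or $C\bigl((\pi\pi^\star)^l\pi\bigr)$ for some $l\geq 0$. A block of type 4 is isomorphic to $C\bigl((\pi\pi^\star)^n\pi^{m-n}\bigr)$ if $m\geq n$, and to $C\bigl((\pi\pi^\star)^m(\pi^\star)^{n-m}\bigr)$ otherwise. Since $\pi\pi^\star\in R$ and $v_{\pi^\star}(\Phi)=e$, all these modules have the form $C(fd)$. They are admissible by Proposition \ref{splitsuf}.

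Conversely, let $s$ be an invariant factor of the exceptional part of an admissible module. Its prime factors divide $\Phi$. Proposition \ref{splitnec}, read at $\pi$ and at $\pi^\star$, gives
$$|v_\pi(s)-v_{\pi^\star}(s)|\leq e.$$
Grouping the prime factors of $s$ into sets $\{\pi,\pi^\star\}$, we see that $C(s)$ is a direct sum of blocks of types 3 and 4. With Proposition \ref{regularprop}, this proves the theorem.

The grouping also shows that $s$ has the form $fd$, because the divisors of $\Phi$ attached to different sets $\{\pi,\pi^\star\}$ are coprime. By Proposition \ref{regularprop}, the regular part only multiplies each invariant factor by an element of $R$. So the condition of the corollary is necessary. It is sufficient by Proposition \ref{splitsuf}.
\end{proof}

\subsection{The exceptional part (II): When $p$ and $q$ are irreducible}\label{irreducible}

Assume that $p$ and $q$ are irreducible over $\F$, and fix a monic irreducible factor $\pi$ of $\Phi$. It is the minimal polynomial of $x\circ y$ for some roots $x$ of $p$ and $y$ of $q$. We have $\K=\F(x,y)$, a field of degree $2$ or $4$ over $\F$. Let
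$$\varphi:\calW\longrightarrow\K$$
be the surjective homomorphism given by $a\mapsto x$ and $b\mapsto y$. Note that $S\cap\Ker\varphi=\pi S$.

\begin{lemma}\label{generator}
There is an element $h\in\calW$ such that $\Ker\varphi=h\calW=\calW h$ and such that $\rho:=h^2$ is a polynomial in $w$ of degree $\frac12[\K:\F]$.
\end{lemma}

\begin{proof}
If $[\K:\F]=4$, take $h:=j$. The algebra $\calW/j\calW$ is commutative, so it has dimension at most $4$. It maps onto $\K$, so $\Ker\varphi=j\calW$. The other claims are in the Commutator Lemma.

If $[\K:\F]=2$, write $y=\gamma+\eta x$ with $\gamma,\eta\in\F$ and $\eta\neq 0$. Put
$$a':=\gamma+\eta a, \qquad h:=b-a'.$$
Since $\F[a]\simeq\F(x)$, we have $q(a')=0$. Expanding both sides gives
$$hb=(\mu-a')h \qquad\text{and}\qquad ha'=(\mu-b)h.$$
As $a'$ and $b$ generate $\calW$, it follows that $h\calW=\calW h$. The algebra $\calW/h\calW$ is generated by $a$, so it has dimension at most $2$. It maps onto $\K$, so $\Ker\varphi=h\calW$.

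Finally, the non-scalar matrices $a'$ and $b$ are killed by $q$, so both have trace $\mu$. Hence $\tr h=0$ and $h^2=-N(h)$. By \eqref{norm}, this belongs to $\eta w+\F$.
\end{proof}

Put $\nu:=[\K:\F]/\deg\pi$. As an $S$-module, $\calW/h\calW\simeq\K\simeq C(\pi)^\nu$. Since $\calW$ has rank $2$ over $S$, we have $\nu\in\{1,2\}$. The next lemma shows that the blocks attached to $\pi$ in Table \ref{blocks} are exactly the modules $\calW/h^n\calW$. In particular, they are admissible.

\begin{lemma}\label{powers}
We have $\rho\sim\pi^\nu$ and $\pi\calW=h^{2/\nu}\calW$. Moreover, as $S$-modules:
\begin{enumerate}[(a)]
\item if $\nu=2$, then $\calW/h^n\calW\simeq C(\pi^n)\oplus C(\pi^n)$;
\item if $\nu=1$, then $\calW/h^{2n}\calW\simeq C(\pi^n)\oplus C(\pi^n)$ and $\calW/h^{2n+1}\calW\simeq C(\pi^{n+1})\oplus C(\pi^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu=2$. Then $\pi\calW\subset h\calW$, and both have codimension $2\deg\pi$ in $\calW$, so they are equal. Since $h^n\calW$ is a two-sided ideal,
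$$h^{n+1}\calW=h\calW\cdot h^n\calW=\pi\calW\cdot h^n\calW=\pi h^n\calW.$$
Hence $h^n\calW=\pi^n\calW$ for all $n$. This gives (a), and the case $n=2$ gives $\rho\sim\pi^2$.

Let $\nu=1$. Then $\rho\in S\cap\Ker\varphi=\pi S$. Since $S$ is free of rank $2$ over $R$, we have $\dim S/\rho S=[\K:\F]=\deg\pi$. Hence $\rho\sim\pi$, and so
$$h^{2n}\calW=\pi^n\calW, \qquad h^{2n+1}\calW=\pi^n h\calW.$$
As $\calW/h\calW\simeq C(\pi)$, the $S$-module $\calW$ has a basis $(\xi_1,\xi_2)$ such that $(\pi\xi_1,\xi_2)$ is a basis of $h\calW$. Statement (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $p$ and $q$ are irreducible]
In view of Proposition \ref{regularprop} and Lemma \ref{powers}, it remains to show that the $\pi$-primary component $V$ of a finite-dimensional $\calW$-module is isomorphic over $S$ to a direct sum of modules $\calW/h^n\calW$.

Since $\rho$ is central and $\rho\sim\pi^\nu$, the component $V$ is a $\calW$-submodule, and it is killed by a power of $h$. Each $h^iV$ is a $\calW$-submodule as well, and $h^{i-1}V/h^iV$ is a vector space over $\calW/h\calW\simeq\K$. Let $m_i$ be its dimension over $\K$. Multiplication by $h$ maps each layer $\F$-linearly onto the next, so $m_i\geq m_{i+1}$. Put
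$$V':=\bigoplus_{n\geq 1}(\calW/h^n\calW)^{m_n-m_{n+1}}.$$
The element $h$ is not a zero divisor, because $h^2\in R\setminus\{0\}$. So the first $n$ $h$-layers of $\calW/h^n\calW$ have dimension $1$ over $\K$, and the others vanish. Consequently $\dim h^iV=\dim h^iV'$ for all $i\geq 0$.

Now $\pi\calW=h^{2/\nu}\calW$ shows that $\pi X=h^{2/\nu}X$ for every $\calW$-module $X$. By induction, $\pi^iV=h^{2i/\nu}V$, and likewise for $V'$. Hence the $\pi$-layers of $V$ and $V'$ have the same dimensions. They are vector spaces over $S/\pi S$, so the Layer Lemma gives $V\simeq V'$ over $S$.
\end{proof}

\appendix

\section{Appendix: Recovering the tables of de Seguins Pazzis}

The classification is displayed in \cite{dSP} in Tables 1--9 (differences) and 11--19 (quotients). To obtain them from Theorem \ref{main}, one only has to factor $\Phi$. In what follows, $z$ is a root of $\Phi$, and $z^\star$ is $\delta-z$ or $\delta z^{-1}$ according to the setting. Thus $(t-z)^\star\sim t-z^\star$ and $(x_1\circ y_1)^\star=x_2\circ y_2$. For a root $y$ of $q$, put
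$$P_y:=(t-x_1\circ y)(t-x_2\circ y),$$
which is $p(t+y)$ for differences and $y^{-2}p(yt)$ for quotients.

\subsection{The cases}

\begin{itemize}
\item \emph{The regular part (Tables 1, 11).} Up to a scalar, a prime of $R$ is $r_0(t^2-\delta t)$, respectively $r_0(t+\delta t^{-1})$, with $r_0$ monic and irreducible. The class of $w$ is then $\zeta+\alpha+\beta$, respectively $\beta\zeta$, where $\zeta$ is a root of $r_0$. Substituting it in \eqref{norm} gives the norm form used in \cite{dSP}.

\item \emph{Both split with a double root (Tables 2, 12).} Here $\Phi=(t-z)^4$, and the blocks have type 3.

\item \emph{Both split with simple roots (Tables 3, 13).} The root $z=x_1\circ y_1$ differs from $x_1\circ y_2$ and from $x_2\circ y_1$. Either $z=z^\star$, which gives type 3, or $z$ is a simple root, which gives type 4 with $e=1$. The other roots behave in the same way.

\item \emph{Both split, exactly one with a double root (Tables 4, 14).} Here $\Phi=(t-z)^2(t-z^\star)^2$ with $z\neq z^\star$, and the blocks have type 4 with $e=2$.

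\item \emph{$p$ irreducible and $q$ split (Tables 5, 6, 15, 16).} Here $\Phi=P_{y_1}P_{y_2}$, with irreducible factors and $P_{y_1}^\star\sim P_{y_2}$. The blocks have type 3 if $P_{y_1}=P_{y_2}$, and type 4 with $e=1$ otherwise.

\item \emph{Both irreducible, with the same splitting field (Tables 7, 17).} If $x\circ y\in\F$, then $\pi=t-x\circ y$ and only type 5 occurs. Otherwise $\deg\pi=2=[\K:\F]$, and types 5 and 6 both occur.

\item \emph{Both irreducible, with distinct splitting fields (Tables 8, 9, 18, 19).} Here $\rho\sim\Phi$, so $\Phi=\pi^\nu$ by Lemma \ref{powers}. The minimal polynomial of $x\circ y$ over $\F(y)$ is $P_y$. If $P_y\in\F[t]$, then $\pi=P_y$ and only type 5 occurs. Otherwise $\pi=\Phi$, and types 5 and 6 both occur.

For differences, $P_y=t^2+(2y-\lambda)t+(\mu-\lambda)y+\alpha-\beta$. This lies in $\F[t]$ exactly when $\car\F=2$ and $\lambda=\mu$, and then $\pi=t^2-\lambda t+\alpha+\beta$. As the splitting fields differ, the condition is equivalent to $p$ and $q$ having the same discriminant.

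For quotients, $P_y=t^2-\lambda y^{-1}t+\alpha y^{-2}$. This lies in $\F[t]$ exactly when $\lambda=\mu=0$, and then $\pi=t^2-\delta$.
\end{itemize}

The last row of Table 16 in \cite{dSP} contains a misprint. In our notation it should read $C(P_{y_2}^{n+1})\oplus C(P_{y_1}^n)$, in agreement with the theorem proved in Section 4.8.3 of that paper.

\subsection{Indecomposable blocks}

Call a nonzero admissible module \emph{indecomposable} if it is not the direct sum of two nonzero admissible submodules. By Theorem \ref{main}, every such module is a block.

Conversely, the nonzero blocks of types 1 and 2 are indecomposable, by the uniqueness of invariant factors. Any other block is a sum of at most two primary cyclic modules. It is therefore decomposable exactly when there are two of them and each one is itself a block. This happens only in two situations:
\begin{itemize}
\item type 4 with $1\leq m\leq e$ and $1\leq n\leq e$;
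\item type 5 with $n=1$ and $\deg\pi=[\K:\F]$.
\end{itemize}
These few blocks should be omitted from the tables of \cite{dSP} if one wants indecomposable modules only. Omitting them does not change the set of admissible modules.

\end{document}
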